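\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title{Tight bounds for testing local properties of arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A property of arrays $A\colon[n]^d\to\Sigma$ is $k$-local if it is specified by forbidding consecutive $k\times\dots\times k$ patterns. Ben-Eliezer showed that every such property has an $\eps$-test with $O(\eps^{-1}k\log\frac{\eps n}{k})$ queries when $d=1$, and $O(c^d\eps^{-1/d}kn^{d-1})$ queries when $d>1$. We improve these bounds to
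\[
O\Big(\frac k\eps\min\Big\{\log\Big(2+\frac{\eps n}{k}\Big),\ k\log|\Sigma|\Big\}\Big)
\qquad\text{and}\qquad
O\big(d(\eps^{-1/d}-1)\,kn^{d-1}\big),
\]
respectively. The tests are non-adaptive and have one-sided error. When $\eps$ is below an absolute constant, both bounds (capped at $n^d$) are optimal up to absolute constant factors, even among adaptive tests with two-sided error.

We also show that for fixed $d>1$, small alphabets do not help. For every $k\ge120$, a single family of forbidden \emph{binary} patterns requires $\Omega_d(\min\{n^d,\eps^{-1/d}kn^{d-1}\})$ adaptive queries, for all $n$ and all small $\eps$. Such a bound holds for all but finitely many triples $(d,k,|\Sigma|)$. These results refute the conjecture that $2$-local properties are testable with $n^{1+o(1)}g(d)$ queries, and give a negative answer to the question of constant-query testability of local properties of binary arrays.
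\end{abstract}

\section{Introduction}
A property test reads a small part of its input, and must tell inputs that have a given property from inputs that are far from having it. Our inputs are \emph{$[n]^d$-arrays}, namely functions $A\colon[n]^d\to\Sigma$, where $[n]=\{0,\dots,n-1\}$ and $\Sigma$ is a finite alphabet with at least two symbols. We ask how many queries are needed, in the worst case, to test a property that is defined by local constraints. The testing terminology is collected in Subsection~\ref{sub:notation}.

\subsection{Local properties}
Let $2\le k\le n$. A \emph{window} is a set $a+[k]^d$ contained in $[n]^d$. Given a family $\cF\subseteq\Sigma^{[k]^d}$, a window of $A$ is \emph{forbidden} if the pattern it holds belongs to $\cF$, and \emph{allowed} otherwise. The property $\cP(\cF)$ consists of the arrays with no forbidden window, and properties of this form are called \emph{$k$-local}. Examples include monotonicity, the Lipschitz property, submodularity, and being a valid tiling by a given set of Wang tiles.

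\subsection{Previous results on local properties}
Our starting point is the main theorem of Ben-Eliezer \cite{BE}. It gives every $k$-local property a one-sided error non-adaptive $\eps$-test, with $O(\frac k\eps\log\frac{\eps n}k)$ queries for $d=1$ and $O(c^d\eps^{-1/d}kn^{d-1})$ queries for $d>1$.

\paragraph{One-dimensional arrays}
For constant $k$ and large alphabets this bound is tight, because of monotonicity \cite{Fischer,CS,Belovs}. For general $k$, the lower bound in \cite{BE} is $\Omega(k/\eps)$, and it applies to one-sided non-adaptive tests. Over a fixed alphabet a local property is a regular language, so it has a test whose query complexity is independent of $n$ \cite{AKNS}; see \cite{BFM} for the optimal dependence on $\eps$ for each fixed regular language. The bounds obtained this way can be exponential in $k$. For the particular property of monotonicity with $r$ values, Pallavoor, Raskhodnikova and Varma \cite{PRV} showed that $\log n$ can be replaced by $\log r$.

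\paragraph{Multi-dimensional arrays}
For fixed $d>1$, the bound of \cite{BE} is shown there to be tight among one-sided non-adaptive tests, over alphabets of size $n^{O(d)}$. For two-sided non-adaptive tests and constant $k,\eps$, the lower bound there is of order $n^{(d-1)/2}$, over an exponentially large alphabet. Two problems were left open. The first concerns adaptivity: it was conjectured that every $2$-local property is testable with $n^{1+o(1)}g(d)$ queries. The second, which goes back to \cite{BKR}, asks whether local properties of binary arrays are testable with a number of queries that depends only on $d,k,\eps$.

\paragraph{Cellular automata}
The closest result for fixed alphabets is due to Goldreich and Ron \cite{GR}; see also \cite{NR}. They construct a one-dimensional cellular automaton, over a non-binary alphabet, whose evolution takes $n^{\Omega(1)}$ queries to test. Up to boundary conventions, this is a $3$-local property of two-dimensional arrays. Thus polynomial hardness over some fixed alphabet is already present in their work. Our fixed-alphabet results give the exact order of growth, in every dimension, and apply to binary arrays.

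\subsection{Our results}
Define
\[
\Lambda=\min\{\log(2+\eps n/k),\ k\log|\Sigma|\},\qquad \psi_d(\eps)=d(\eps^{-1/d}-1).
\]
Since $1-e^{-y}=\Theta(\min\{1,y\})$ for $y>0$, we have
\begin{equation}\label{eq:psi}
\psi_d(\eps)=\Theta\big(\eps^{-1/d}\min\{d,\log(1/\eps)\}\big).
\end{equation}
Implied constants are absolute, unless a subscript $d$ indicates otherwise.

\subsubsection{Upper bounds}
\begin{thm}\label{thm:upper}
Let $2\le k\le n$ and $0<\eps\le1/2$. Every $k$-local property of $[n]^d$-arrays over $\Sigma$ has a one-sided error non-adaptive $\eps$-test that makes
\begin{itemize}
\item $O(k\Lambda/\eps)$ queries if $d=1$;
\item $O(\psi_d(\eps)\,kn^{d-1})$ queries if $d>1$.
\end{itemize}
The distribution of the queries depends only on $n,d,k,\eps$ and, when $d=1$, on $|\Sigma|$.
\end{thm}
For example, all $k$-local properties of binary strings are testable with $O(k^2/\eps)$ queries. For $d>1$ the factor $c^d$ is replaced by $\min\{d,\log(1/\eps)\}$, so it disappears when $\eps$ is constant.

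\subsubsection{Lower bounds}
The next two theorems hold for all tests, including adaptive tests with two-sided error.

\begin{thm}[Large alphabets]\label{thm:large}
Let $d>1$, $2\le k\le n$ and $0<\eps\le1/2$. There is a $k$-local property of $[n]^d$-arrays, over a finite alphabet, for which every $\eps$-test makes $\Omega(\min\{n^d,\psi_d(\eps)kn^{d-1}\})$ queries.
\end{thm}

\begin{thm}[Prescribed alphabets]\label{thm:small}
There are an absolute constant $d_0$ and constants $\eps_d>0$ such that the following holds whenever $2\le k\le n$, $0<\eps\le\eps_d$ and $|\Sigma|\ge2$.
\begin{itemize}
\item If $d=1$, then some $k$-local property over $\Sigma$ requires $\Omega(\min\{n,k\Lambda/\eps\})$ queries to $\eps$-test.
\item Let $d>1$, and suppose that $|\Sigma|\ge2^{6d}$, or $k\ge120$, or $d\ge d_0$. Then some $k$-local property over $\Sigma$ requires $\Omega_d(\min\{n^d,\eps^{-1/d}kn^{d-1}\})$ queries to $\eps$-test. Its forbidden family does not depend on $n$ or $\eps$.
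\end{itemize}
\end{thm}
Consequently, adaptivity and two-sided error save at most a constant factor in the worst case. The conjecture of \cite{BE} fails for every $d\ge3$, and the question about binary arrays has a negative answer for every $d\ge2$.

\subsection{Proof ideas and techniques}
\subsubsection{Upper bounds}
For $d>1$ we keep the central idea of \cite{BE}, which is to read the boundary of a box and infer whether its inside can be repaired. We save by halving boxes in one coordinate at a time, and by not reading faces that lie on the outside of the array.

For $d=1$ we start from the binary search scheme used for monotonicity \cite{EKKRV} and in \cite{BE}. A valid string is a walk in a graph with at most $S=|\Sigma|^k$ vertices. Using the periodic structure of strongly connected graphs, as in \cite{AKNS}, we show that only the $O(\log S)$ smallest and the $O(\log S)$ largest scales need to be examined.

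\subsubsection{Lower bounds}
For $d>1$ we reduce from set disjointness, following the method of Blais, Brody and Matulef \cite{BBM}. Each player encodes a set by an error-correcting code with local constraints, and the two codewords are laid on top of each other. One more local rule forbids common elements. Removing even one common element forces a change of codeword, which is expensive.

Over large alphabets we use a generic linear code, whose distance follows from the Brunn--Minkowski inequality. Over a fixed alphabet an entry cannot store its location, so the array has to carry its own encoding circuit. The difficulty is then that a few changes might rewire the circuit. Our circuit multiplies polynomials. Its layout is protected by sequences that are far from their own shifts, and its multiplier is chosen so that the code keeps its distance even if some coefficients are corrupted.

For $d=1$ we adapt the counting argument of Belovs \cite{Belovs}. In every dimension, the dependence on $k$ comes from replacing each symbol by a secret sharing of it.

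\subsection{Other related work}
\paragraph{Geometrically local codes}
Bravyi, Poulin and Terhal \cite{BPT} bounded the rate and distance of codes with local checks on a grid. Classical codes attaining the tradeoff in fixed dimension were constructed by Baspin \cite{Baspin} and by Lin, Wills and Hsieh \cite{LWH}. Our codes have parameters of the same order. We additionally need either constants independent of $d$, or one translation-invariant set of rules that serves all sizes.

\paragraph{Coding tools}
Encoding by multiplication with a random element is the idea behind the Wozencraft ensemble \cite{Massey}, and our circuit is a systolic convolution array \cite{Kung}. Encodings with both distance and secrecy appear in \cite{DGR}, and secret sharing is used to build hard properties in \cite{BFLR}. Using a coset of a linear code for synchronization is also classical \cite{Stiffler}.

\subsection{Discussion}
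Theorem~\ref{thm:small} leaves out finitely many triples $(d,k,|\Sigma|)$, the smallest being $(2,2,2)$. We do not know whether the bound holds for them. For a fixed alphabet we also do not determine the dependence on $d$; the alphabet in Theorem~\ref{thm:large} grows with $n$. Finally, all our results concern queries, and we make no claim about running time.

\subsection{Property testing notation}\label{sub:notation}
An array is \emph{$\eps$-far} from $\cP$ if it differs from every member of $\cP$ in at least $\eps n^d$ entries. An \emph{$\eps$-test} accepts members of $\cP$ and rejects $\eps$-far arrays, each with probability at least $2/3$. It has \emph{one-sided error} if it never rejects a member, and it is \emph{non-adaptive} if its queries do not depend on earlier answers. We write $q(\cP,\eps)$ for the least worst-case number of queries of an unrestricted $\eps$-test. Logarithms are in base $2$, $e^i$ is the $i$-th unit vector, and $\wt$ is the Hamming weight.

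\paragraph{Organization}
Sections~\ref{sec:boxes} and~\ref{sec:strings} prove Theorem~\ref{thm:upper} for $d>1$ and $d=1$, respectively. Section~\ref{sec:large} proves Theorem~\ref{thm:large}, and Section~\ref{sec:small} proves Theorem~\ref{thm:small}.

\section{Testing with a tree of boxes}\label{sec:boxes}
In this section $d>1$. If $\eps n^d<1$ then $\psi_d(\eps)\ge d(n-1)$, and we can afford to read the whole array. So assume $\eps n^d\ge1$.

Build a binary tree of boxes with root $[n]^d$, whose leaves are single entries. To split a box, take one of its longest sides, of length $\ell\ge2$, and cut it into intervals of lengths $\lfloor\ell/2\rfloor$ and $\lceil\ell/2\rceil$. From now on, a \emph{box} is a node of this tree. The \emph{volume} of a box $B$ is $|B|/n^d$. A child has between $1/3$ and $2/3$ of the volume of its parent. The \emph{boundary} $\partial B$ is the set of entries of $B$ that lie in some window not contained in $B$.

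\begin{lem}\label{lem:boundary}
If $B$ has volume $t\eps$ with $t\le1$, then $|\partial B|=O(t^{1/3}\,\eps\,\psi_d(\eps)\,kn^{d-1})$.
\end{lem}
\begin{proof}
Put $v=t\eps$. Every side of $B$ either has length $n$, or was obtained by cutting a side that was longest at the time. Hence every side is at least a third as long as the longest one, and has length at least $v^{1/d}n/3$. At most $\min\{d,\log_{3/2}(1/v)\}$ coordinates have been cut. An entry of $\partial B$ lies in the first $k-1$ or the last $k-1$ layers of $B$ in one of these coordinates. Therefore
\[
|\partial B|\le 6kn^{d-1}\,v^{1-1/d}\min\{d,\log_{3/2}(1/v)\}.
\]
As $d\ge2$ and $\eps\le1/2$, we have $v^{1-1/d}\le t^{1/2}\eps^{1-1/d}$ and $\log(1/v)\le(1+\log(1/t))\log(1/\eps)$. Now use \eqref{eq:psi} and $t^{1/2}(1+\log(1/t))=O(t^{1/3})$.
\end{proof}

Call a box \emph{small} if its volume is at most $\eps$, and call the maximal small boxes \emph{top boxes}. The top boxes partition $[n]^d$, and there are at most $3/\eps$ of them. Let $\Phi(B)=\partial B_1\cup\partial B_2$ if $B$ has children $B_1,B_2$, and $\Phi(B)=\partial B$ if $B$ is a leaf. In both cases $\partial B\subseteq\Phi(B)$.

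Fix a $k$-local property $\cP$ and an array $A$. A box $B$ is a \emph{witness} if no member of $\cP$ agrees with $A$ on $\Phi(B)$. A small box is \emph{critical} if it is not a witness, but one of its children is.

\begin{lem}\label{lem:repair}
Suppose that no top box is a witness, and that every forbidden window of $A$ is contained in a top box. Then $A$ can be turned into a member of $\cP$ by changing only entries of critical boxes.
\end{lem}
\begin{proof}
Let $W$ be a forbidden window, and let $B$ be the smallest box containing it. Then $B$ is not a leaf, and neither child of $B$ contains $W$. So $W\subseteq\Phi(B)$, and $B$ is a witness. The path from the top box containing $W$ down to $B$ must therefore pass through a critical box. Thus every forbidden window is contained in a maximal critical box.

The maximal critical boxes are disjoint. For each such box $B$, choose $A^B\in\cP$ that agrees with $A$ on $\Phi(B)$, and replace $A$ by $A^B$ inside $B$. A window contained in one of these boxes becomes a window of $A^B$, so it is allowed. Any other window was allowed in $A$. It meets these boxes only in their boundaries, so it has not changed.
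\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper} for $d>1$]
The test reads $\Phi(B)$ for every top box $B$. It also picks $\lceil2/\eps\rceil$ independent uniform entries $x$. For each $x$ and each small box containing $x$, it reads the sets $\Phi(\cdot)$ of the children of that box. It rejects if and only if no member of $\cP$ agrees with all the answers, so its error is one-sided.

Let $A$ be $\eps$-far from $\cP$. If a top box is a witness, the test rejects. It also rejects if some forbidden window is not contained in a top box, since that window is covered by boundaries of top boxes. Otherwise, Lemma~\ref{lem:repair} shows that the critical boxes cover at least $\eps n^d$ entries. With probability at least $1-e^{-2}$, some sampled entry lies in a critical box. The test then reads $\Phi(B)$ for a witness $B$, and rejects.

By Lemma~\ref{lem:boundary}, each top box costs $O(\eps\psi_d(\eps)kn^{d-1})$ queries. The same bound holds for each sampled entry, because the volumes of the boxes containing it decrease geometrically. There are $O(1/\eps)$ top boxes and samples, which gives the stated total.
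\end{proof}

\section{Testing strings with few scales}\label{sec:strings}
In this section $d=1$. If $\eps n<2k$ we read the whole string, so assume $\eps n\ge2k$. Let $S=|\Sigma|^k$ and $D=2S^2$. We need a standard fact about walks (compare \cite{AKNS}).

\begin{lem}\label{lem:walk}
Let $u,v$ lie in the same strongly connected component of a directed graph with at most $S$ vertices. Suppose that there are a closed walk of length $a>0$ through $u$, and a walk of length $a+L$ from $u$ to $v$, where $L\ge D$. Then there is a walk of length $L$ from $u$ to $v$.
\end{lem}
\begin{proof}
Let $p$ be the greatest common divisor of the lengths of the simple cycles in the component. It divides the length of every closed walk there. Hence $p\mid a$, and all walks from $u$ to $v$ have length congruent to $L$ modulo $p$. Choose such a walk that visits the whole component and has length $c\le S^2$. Any simple cycles can be inserted into it, so it suffices to write $L-c\ge S^2$ as a sum of cycle lengths.

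Fix one cycle length $b\le S$. The cycle lengths generate the group $p\Z/b\Z$, which has at most $S$ elements. So some sum of fewer than $S$ cycle lengths is congruent to $L-c$ modulo $b$. This sum is less than $S^2$, and adding copies of $b$ completes it to $L-c$.
\end{proof}

Let $\cP=\cP(\cF)$. Let $H$ be the directed graph on $\Sigma^k\setminus\cF$ in which $u\to v$ if the last $k-1$ symbols of $u$ are the first $k-1$ symbols of $v$. Members of $\cP$ correspond to walks of length $n-k$ in $H$. A \emph{position} is an integer $0\le i\le n-k$, and $v_i$ denotes the pattern of the input $A$ in the window starting at $i$. For positions $i\le j$, write $i\preceq j$ if $H$ has a walk of length $j-i$ from $v_i$ to $v_j$. This relation is transitive.

Let $\cL$ be the set of those $\ell\in\{1,2,4,\dots\}$ that satisfy $\ell\le\eps n$ and
\[
\ell\le2D\qquad\text{or}\qquad\ell\ge\eps n/(16S).
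\]
Let $\ell^+$ be the largest member of $\cL$, so that $\ell^+>\eps n/2$. Let $\ell^-$ be the smallest member that is at least $\eps n/(16S)$. The \emph{hubs} of a position $i$ are the positions of the form $\ell\lfloor i/\ell\rfloor$ or $\ell\lceil i/\ell\rceil$ with $\ell\in\cL$. Call $i$ \emph{good} if
\begin{itemize}
\item some member of $\cP$ has the pattern $v_i$ at position $i$, and
\item $h\preceq i$ for every hub $h\le i$, and $i\preceq h$ for every hub $h\ge i$.
\end{itemize}

\paragraph{The test}
Check that every two consecutive positions among the multiples of $\ell^+$ are related by $\preceq$. Then pick $\lceil8/\eps\rceil$ independent uniform positions and check that they are good. Accept if all checks pass. The test is non-adaptive, and it always accepts members of $\cP$.

\begin{lem}\label{lem:chain}
If $A$ is $\eps$-far from $\cP$ and passes the first check, then at least $\eps n/4$ positions are not good.
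\end{lem}
\begin{proof}
Call a pair of good positions $i<j$ a \emph{conflict} if $i\not\preceq j$. Fix a conflict, and let $\nu(\ell)$ be the number of multiples of $\ell$ in $[i,j]$. For $\ell\in\cL$ we have $\nu(\ell)\ne1$, since a unique multiple would be a common hub of $i$ and $j$. Moreover $\nu(\ell^+)=0$, since otherwise the first check relates a hub of $i$ to a hub of $j$ inside $[i,j]$.

Observe that $\nu(\ell)\ge2$ implies $\nu(2\ell)\ge1$. If $\nu(\ell^-)\ge1$, then repeated doubling would give $\nu(\ell^+)\ge1$. Hence $\nu(\ell^-)=0$. Doubling from $\nu(1)\ge2$ shows in the same way that $\ell^+>2D$, and that $\nu(\ell)\ge2$ for the power of two $\ell\in(D,2D]$. Thus every conflict satisfies $j-i>D$ and lies within a single \emph{segment} $[c\ell^-,(c+1)\ell^-)$, where $c\in\Z$.

We claim that at most $2S$ segments contain conflicts. Otherwise there are conflicts $(i_1,j_1)$, $(i_2,j_2)$, $(i_3,j_3)$ in three different segments, ordered from left to right, with $v_{i_1}=v_{i_2}=v_{i_3}=u$. Good positions in different segments are related. So $i_1\preceq i_2$ and $i_1\preceq j_2\preceq i_3$. Lemma~\ref{lem:walk} now applies with $v=v_{j_2}$, $a=i_2-i_1$ and $L=j_2-i_2$. It gives $i_2\preceq j_2$, a contradiction.

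If a conflict exists then $\ell^->1$, and so $\ell^-<\eps n/(8S)$. Hence the segments containing conflicts cover fewer than $\eps n/4$ positions. Suppose that fewer than $\eps n/4$ positions are not good. The good positions outside these segments form a chain under $\preceq$, of size more than $n-k+1-\eps n/2>n-\eps n$. Join consecutive members of the chain by walks, and extend the result in both directions using the first condition in the definition of a good position. We obtain a member of $\cP$ that agrees with $A$ on the chain. This is impossible, as $A$ is $\eps$-far.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper} for $d=1$]
By Lemma~\ref{lem:chain}, an $\eps$-far string is rejected with probability at least $1-e^{-2}$. The first check reads $O(1/\eps)$ windows. For a sampled position, its own window and the windows at its hubs with $\ell\le k$ cover $O(k)$ entries in total. Each larger $\ell\in\cL$ costs at most $2k$ queries. The number of these scales is at most $1+\log(\eps n/k)$, and also at most $|\cL|=O(\log S)$. The total is $O(k\Lambda/\eps)$.
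\end{proof}

\section{Lower bounds}\label{sec:large}
Two strings $\alpha,\beta\in\{0,1\}^K$ are \emph{disjoint} if no coordinate equals $1$ in both. If Alice holds $\alpha$ and Bob holds $\beta$, then deciding disjointness with error $1/3$ takes $\Omega(K)$ bits of communication, even with shared randomness \cite{KS,Razborov}. We use this through the following reduction of \cite{BBM}.

\begin{lem}\label{lem:cc}
Let $A_{\alpha,\beta}$, for $\alpha,\beta\in\{0,1\}^K$, be arrays that satisfy $\cP$ when $\alpha,\beta$ are disjoint, and are $\eps$-far from $\cP$ otherwise. Suppose that the value at each location is determined by $s$ bits computed from $\alpha$ and $s$ bits computed from $\beta$. Then $q(\cP,\eps)=\Omega(K/s)$.
\end{lem}
\begin{proof}
The players run the test with shared randomness, and exchange $2s$ bits per query.
\end{proof}

\subsection{A code with local constraints}
Put $\rho=(k-1)/(2n)$ and $\theta=\rho\,\psi_d(\eps)$. Associate with each entry $x$ the cube $\prod_i[x_i/n,(x_i+1)/n)$. The \emph{scope} of a point $y\in[0,1)^d$ is the set of entries whose cubes meet $y+[-\rho,\rho]^d$. Every scope is contained in a window. Let $\mu(S)$ be the measure of the set of points whose scope is $S$.

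\begin{lem}\label{lem:expand}
If $T\subseteq[n]^d$ and $0<|T|\le\eps n^d$, then $\sum_{S\colon S\cap T\ne\emptyset}\mu(S)\ge(1+\theta)|T|/n^d$.
\end{lem}
\begin{proof}
Let $\widetilde T$ be the union of the cubes of $T$, and let $v=|T|/n^d$. Every point of the Minkowski sum $(1-\rho)\widetilde T+\rho[0,1)^d$ lies in $[0,1)^d$ and is within $\ell_\infty$-distance $\rho$ of a point of $\widetilde T$. So its scope meets $T$. The Brunn--Minkowski inequality states that $\mathrm{vol}(X+Y)^{1/d}\ge\mathrm{vol}(X)^{1/d}+\mathrm{vol}(Y)^{1/d}$. It shows that this sum has measure at least
\[
\big((1-\rho)v^{1/d}+\rho\big)^d=v\big(1+\rho(v^{-1/d}-1)\big)^d\ge v(1+\theta).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:code}
For some $w$ and $b$, there is a linear space $C$ of arrays $[n]^d\to\F_{2^b}^{\,w}$ with the following properties. It is defined by equations that each involve a single scope. Its dimension is at least $\frac{\theta}{2(1+\theta)}wn^d$. Each of its nonzero members has more than $\eps n^d$ nonzero entries.
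\end{lem}
\begin{proof}
Each entry holds $w$ variables. For each scope $S$, introduce $\lceil wn^d\mu(S)/(1+\theta)\rceil$ homogeneous linear equations in all the variables of $S$, with distinct indeterminates as coefficients. The number of scopes does not depend on $w$. So for large $w$ the dimension bound holds, whatever values the coefficients receive.

Fix $T$ with $0<|T|\le\eps n^d$. By Lemma~\ref{lem:expand}, every $T'\subseteq T$ is met by the scopes of at least $w|T'|$ equations. By Hall's theorem, the variables of $T$ can be matched to distinct equations in which they appear. The corresponding square submatrix has a determinant that is a nonzero polynomial over $\F_2$. For large $b$, we can assign values from $\F_{2^b}$ to the coefficients so that the product of these determinants, over all $T$, is nonzero. Then no nonzero solution is supported inside any such $T$.
\end{proof}

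\subsection{Proof of Theorem~\ref{thm:large}}
Take $C$ from Lemma~\ref{lem:code}. Fix a set $I$ of $\dim C$ variables such that the projection of $C$ to $I$ is bijective. Identify field elements with $b$-bit strings, so that each $X\in C$ encodes the message $X|_I\in\{0,1\}^K$, where $K=b\dim C$. Let $\cP$ consist of the arrays
\[
x\mapsto(x,X(x),Y(x)),\qquad X,Y\in C,\quad X|_I\text{ and }Y|_I\text{ disjoint}.
\]
This property is $k$-local. Indeed, allow a pattern if its first field has the form $u\mapsto a+u$, and its other two fields satisfy all equations and disjointness conditions located in $a+[k]^d$. If all windows of an array are allowed, then its first field is a translation mapping $[n]^d$ into itself, hence the identity (this device is from \cite{BE}). Every condition is then enforced by some window.

Let $A_{\alpha,\beta}$ be the array formed from the codewords with messages $\alpha$ and $\beta$. If these are not disjoint, then reaching $\cP$ requires replacing one of the two codewords, which changes more than $\eps n^d$ entries. Lemma~\ref{lem:cc} with $s=wb$ gives
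\[
q(\cP,\eps)=\Omega\Big(\frac{\theta}{1+\theta}\,n^d\Big)=\Omega(\min\{n^d,\psi_d(\eps)kn^{d-1}\}),
\]
as required.\qed

\section{Lower bounds with small alphabets}\label{sec:small}
We first treat $k=2$, for $d>1$ and then for $d=1$. We then reduce the alphabet when $k$ or $d$ is large.

\subsection{$k=2$ and $d>1$}\label{sub:base}
\begin{thm}\label{thm:base}
For every $d>1$ there is a family of forbidden $[2]^d$-patterns, over an alphabet $\Gamma$ of size at most $2^{6d}$, with the following property. For all $n\ge2$ and all $\eps$ that are small enough in terms of $d$, the property $\cP$ that it defines satisfies $q(\cP,\eps)=\Omega_d(\min\{n^d,\eps^{-1/d}n^{d-1}\})$.
\end{thm}

\subsubsection{Description of the property}
Write an entry as $x=(z,t)$, and think of $t=x_d$ as time. Let $i'=i+1$ for $1\le i<d$, and $d'=1$. A symbol of $\Gamma$ has the following fields:
\begin{itemize}
\item labels $\lambda_1,\dots,\lambda_{d-1}\in\{0,1\}$ and $\lambda_d\in\{0,\dots,d\}$;
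\item certificate bits $a_i,b_i$ for $1\le i\le d$, and a coefficient bit $\gamma$;
\item registers $X_0,\dots,X_{d-1},Y_0,\dots,Y_{d-1}\in\F_2$.
\end{itemize}
Thus $|\Gamma|=(d+1)2^{5d}\le2^{6d}$. The property $\cP$ is given by five rules. Each condition is imposed whenever all the entries it mentions lie in the array.
\begin{description}
\item[(R1) Constancy] We have $\lambda_i(x)=\lambda_i(x+e^j)$ for $j\ne i$, and $\gamma(x)=\gamma(x+e^j)$ for $j\ne d$. Also $a_i(x)=a_i(x+e^i)$ and $b_i(x)=b_i(x+e^i-e^{i'})$.
\item[(R2) Certificates] If $\lambda_i(x)\ne\lambda_i(x-e^i)$, then $a_i(x)=b_i(x)$.
\item[(R3) Input] If $\lambda_d(x)=0$, then $X_i(x)=0$ for $i\ge1$, and $X_0(x)=0$ unless $\lambda_1(x)=\dots=\lambda_{d-1}(x)=1$. The same is required of $Y$.
\item[(R4) Computation] If $\lambda_d(x)=j\ge1$, then $X_i(x)=X_i(x-e^d)$ for all $i\ne j$. If also $j<d$, then
\[
X_j(x)=X_j(x-e^d-e^j)+\gamma(x)X_{j-1}(x).
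\]
The same is required of $Y$.
\item[(R5) Disjointness] If $\lambda_d(x)=0$, then $X_0(x)Y_0(x)=0$.
\end{description}
Each condition involves entries of a single square $\{y,y+e^i,y+e^j,y+e^i+e^j\}$, and does not refer to their location. So $\cP$ is $2$-local, with a forbidden family that depends only on $d$.

\subsubsection{The hard instances}
The instances use two auxiliary objects. The first is a multiplier that tolerates corruption.

\begin{lem}\label{lem:mult}
For every $m\ge1$ there is $g\in\F_2[Z]$, of degree less than $15m$, with the following property. If $u\ne u'$ have degree less than $m$, and $g'$ has degree less than $15m$ and $\wt(g+g')\le m$, then $\wt(ug+u'g')>m$.
\end{lem}
\begin{proof}
If $g$ fails, then $(u+u')g=f+u'e$ for some $u\ne u'$ and some polynomials $e,f$ of degree less than $16m$ and weight at most $m$. Since $\F_2[Z]$ is an integral domain, the tuple $(u,u',e,f)$ determines $g$. As $\sum_{i\le m}\binom{16m}{i}\le2^{6m}$, there are at most $2^{2m+12m}$ such tuples. There are $2^{15m}$ candidates for $g$.
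\end{proof}

\begin{lem}\label{lem:shift}
There is $p_0$ such that for every $p\ge p_0$, some $h\colon\Z_p\to\{0,1\}$ differs from each of its nontrivial cyclic shifts in at least $p/8$ places.
\end{lem}
\begin{proof}
Choose $h$ uniformly, and fix $s\ne0$. Omit one point $y$ from each orbit of $y\mapsto y+s$. The remaining bits $h(y)\oplus h(y+s)$ are independent and uniform, and there are at least $p/2$ of them. By the Chernoff bound, fewer than $p/8$ of them equal $1$ with probability at most $e^{-p/32}$. Take a union bound over $s$.
\end{proof}

Let $m\ge p_0$ and $T=15m$, and suppose that $n\ge(d+1)T$. Set $p_i=m$ for $i<d$, and $p_d=T$. Take $h_i\colon\Z_{p_i}\to\{0,1\}$ from Lemma~\ref{lem:shift}, and $g=\sum_sg_sZ^s$ from Lemma~\ref{lem:mult}. In all our instances,
\begin{gather*}
\lambda_i(x)=1\iff (x_i\bmod16m)<m\quad(i<d),\qquad\lambda_d(x)=\lfloor t/T\rfloor\bmod(d+1),\\
a_i(x)=h_i(x_{i'}),\qquad b_i(x)=h_i(x_i+x_{i'}),\qquad\gamma(x)=g_{T-1-(t\bmod T)}.
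\end{gather*}
Rule (R1) clearly holds. So does (R2), because $\lambda_i$ changes only at multiples of $p_i$.

Time is divided into \emph{rounds} of length $(d+1)T$. Each round consists of \emph{phases} $0,\dots,d$, named after the value of $\lambda_d$. An \emph{input interval} is an interval $[c,c+m)$, where $c$ is a positive multiple of $16m$ and $c+16m\le n$. An \emph{input site} is a pair $(r,z)$, where $r$ is a round contained in $[n]$ and every coordinate of $z$ lies in an input interval. Since $n\ge45m$, the number of input sites is
\begin{equation}\label{eq:K}
K=\Big\lfloor\frac n{(d+1)T}\Big\rfloor\cdot\Big(m\Big\lfloor\frac n{16m}\Big\rfloor-m\Big)^{d-1}=\Omega_d(n^d/m).
\end{equation}

Let $\alpha,\beta\in\{0,1\}^K$ be indexed by the input sites. We complete the definition of $A_{\alpha,\beta}$ as follows. Throughout phase $0$ of round $r$, put $X_0(z,t)=\alpha(r,z)$ if $(r,z)$ is an input site, and $X_0(z,t)=0$ otherwise. Compute all other $X$-values from (R3) and (R4), reading a register at a location with a negative coordinate as $0$. Define the $Y$-values from $\beta$ in the same way. The array $A_{\alpha,\beta}$ satisfies (R1)--(R4), and it satisfies (R5) if $\alpha,\beta$ are disjoint. With the same input sites, this recipe extends $A_{\alpha,\beta}$ to all of $\Z_{\ge0}^d$, and the extension obeys the same rules.

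\subsubsection{Proving the lower bound}
We first show that the labels cannot be altered cheaply.

\begin{lem}\label{lem:rigid}
Suppose that $A'\in\cP$ differs from $A=A_{\alpha,\beta}$ in fewer than $m^d/16$ entries. Then for each $i$, the two arrays have the same label $\lambda_i$ at every $x$ with $x_i<p_i\lfloor n/p_i\rfloor$.
\end{lem}
\begin{proof}
Write $p=p_i$, and note that $n\ge3p$. By (R1), the label $\lambda_i$ of $A'$ is a function of $x_i$ alone. Suppose that it changes between $s-1$ and $s$, where $p\nmid s$. By (R2), $A'$ has $a_i=b_i$ on the whole hyperplane $x_i=s$. By Lemma~\ref{lem:shift}, $A$ has $a_i\ne b_i$ on at least $pn^{d-2}/8$ points of this hyperplane with $p\le x_{i'}<2p$. So one of the two fields $a_i,b_i$ was changed at half or more of these points.

In both arrays, this field is constant along lines in a fixed direction, either $e^i$ or $e^i-e^{i'}$. The lines through our points are disjoint, and each has at least $p$ entries in $[n]^d$. This gives at least $p^2n^{d-2}/16\ge m^d/16$ changes, a contradiction.

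Hence in both arrays $\lambda_i$ is constant on each slab $cp\le x_i<(c+1)p$. Disagreement on a complete slab would cost $pn^{d-1}\ge m^d$ changes.
\end{proof}

\begin{lem}\label{lem:far}
If $\alpha,\beta$ are not disjoint, then $A=A_{\alpha,\beta}$ differs from every $A'\in\cP$ in at least $m^d/16$ entries.
\end{lem}
\begin{proof}
Suppose not, and let $\alpha(r,z^*)=\beta(r,z^*)=1$. For $i<d$, let $I_i=[c_i,c_i+m)$ be the input interval containing $z_i^*$, and put
\[
J_i=[c_i,c_i+16m),\qquad \widetilde J_i=[c_i-15m,c_i+16m).
\]
We look only at round $r$ and at $z\in\prod_i\widetilde J_i$. By Lemma~\ref{lem:rigid}, $A$ and $A'$ have the same labels in this region. In particular, $\lambda_i=1$ exactly when $z_i\in I_i$.

For $0\le j<d$, let $U_j(z)$ and $U'_j(z)$ be the values of $X_j$ at the last time of phase $j$, in $A$ and $A'$ respectively. By (R5) and the symmetry between $X$ and $Y$, we may assume that $U'_0(z^*)=0\ne U_0(z^*)$.

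The bit $\gamma$ of $A'$ depends only on time. Its values in phase $j$, read backwards, are the coefficients of a polynomial $g^{(j)}$ of degree less than $T$. Each coefficient that differs from that of $g$ costs $n^{d-1}$ changes, so $\wt(g+g^{(j)})\le m$.

Let $1\le j<d$. By (R3) and (R4), the register $X_j$ is zero at the end of phase $j-1$, and $X_{j-1}$ keeps its value throughout phase $j$. Unrolling (R4) over the $T$ steps of phase $j$ gives
\begin{equation}\label{eq:conv}
U'_j(z)=\sum_{s=0}^{T-1}g^{(j)}_s\,U'_{j-1}(z-se^j)\qquad\text{whenever }z_j\in J_j.
\end{equation}
The same identity holds for $U_j$, with $g$ in place of $g^{(j)}$. By (R3), \eqref{eq:conv} and induction on $j\ge0$, we obtain the following. If $z_i\in J_i$ for all $i\le j$, and $z_i\notin I_i$ for some $i>j$, then $U_j(z)=U'_j(z)=0$.

We claim that $U_j$ and $U'_j$ differ on at least $m^j$ points of
\[
J_1\times\dots\times J_j\times\{z^*_{j+1}\}\times\dots\times\{z^*_{d-1}\}.
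\]
This holds for $j=0$. For the inductive step, take one of the points given by the claim for $j-1$, and consider the line through it in direction $e^j$. On this line, $U_{j-1}$ and $U'_{j-1}$ vanish on $\widetilde J_j\setminus I_j$. Their values on $I_j$ are the coefficients of two distinct polynomials $u,u'$ of degree less than $m$. By \eqref{eq:conv}, the values of $U_j$ and $U'_j$ on $J_j$ are the coefficients of $ug$ and $u'g^{(j)}$. By Lemma~\ref{lem:mult}, these differ in more than $m$ places. Different points give different lines, and the claim follows.

Finally, $X_{d-1}$ keeps its value throughout phase $d$. So $A$ and $A'$ differ in at least $Tm^{d-1}>m^d$ entries, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:base}]
Take $m=\max\{p_0,\lceil(16\eps)^{1/d}n\rceil\}$. If $\eps$ is small enough and $n\ge n_0(d)$, then $n\ge15(d+1)m$, so the construction applies. By Lemma~\ref{lem:far}, $A_{\alpha,\beta}$ is $\eps$-far from $\cP$ whenever $\alpha,\beta$ are not disjoint. Lemma~\ref{lem:cc} with $s=d$, together with \eqref{eq:K}, gives $q(\cP,\eps)=\Omega_d(n^d/m)$. This is the stated bound.

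For $n<n_0(d)$ it suffices to show that one query is necessary. This holds once $\eps\le n_0(d)^{-d}$, since $\cP$ has both members and non-members, and every non-member is then $\eps$-far.
\end{proof}

\subsection{$k=2$ and $d=1$}
\begin{lem}\label{lem:line}
Let $n,s\ge2$ and $0<\eps\le1/4$. Some $2$-local property $\cP$ of strings of length $n$, over an alphabet of size at most $s$, satisfies
\[
q(\cP,\eps)=\Omega\big(\min\{n,\ \eps^{-1}\log(2+\eps n),\ \eps^{-1}\log s\}\big).
\]
\end{lem}
\begin{proof}
If $\eps n<1$ or $s<4$, we only need the bound $\Omega(\min\{n,1/\eps\})$. The property of being the all-zero binary string gives it, since a test must detect a run of ones placed in any one of $\lfloor n/\lceil\eps n\rceil\rfloor$ disjoint intervals.

Otherwise put $L=\lfloor\log\min\{4\eps n,\sqrt s\}\rfloor\ge1$ and $R=\lfloor1/(4\eps)\rfloor$, so that $2^LR\le n$. The alphabet is $\Z_{2^L}\times\{0,1\}^L$. A symbol $(c,a)$ may be followed by $(c',a')$ if $c'=c+1$, and $a_j=a'_j$ for every $1\le j\le L$ with $2^j\nmid c'$. A \emph{$j$-block} is an interval $[b2^j,(b+1)2^j)$, and $b$ is its index.

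In the distribution $\mathcal D$, entry $i$ has counter $i\bmod2^L$, and the bit $a_j$ is an independent uniform constant on each $j$-block. These strings satisfy $\cP$. For $1\le j\le L$ and $r\in\Z_R$, \emph{mark} the $j$-blocks whose index is $r$ modulo $R$. The distribution $\mathcal D_{j,r}$ is obtained from $\mathcal D$ by flipping $a_j$ on the right half of every marked block.

Strings from $\mathcal D_{j,r}$ are $\eps$-far from $\cP$. Indeed, a member of $\cP$ with a different counter differs from them everywhere. A member with the same counter differs from them on at least half of every complete marked block. There are at least $\lfloor n/(2^jR)\rfloor\ge n/(2^{j+1}R)$ such blocks, giving at least $n/(4R)\ge\eps n$ differences.

Fix the randomness of a $q$-query test. Consider a leaf of its decision tree, and let $Q$ be the set of entries queried on the way to it. Say that $Q$ \emph{splits} a block if it meets both of its halves. A split block is the smallest block containing some two consecutive elements of $Q$, so at most $q$ blocks are split. Hence for all but at most $q$ of the $LR$ pairs $(j,r)$, no marked block is split. For these pairs, $\mathcal D$ and $\mathcal D_{j,r}$ have the same marginal on $Q$, and so they reach the leaf with the same probability.

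Sum over the accepting leaves and average over the randomness. The acceptance probability under the uniform mixture of the $\mathcal D_{j,r}$ is at least $1-q/(LR)$ times that under $\mathcal D$. The former is at most $1/3$ and the latter is at least $2/3$. Hence $q\ge LR/2$.
\end{proof}

\subsection{Large $k$}
Let $\F$ be a finite field of size $p$. In this subsection put
\[
m=\lfloor k/3\rfloor,\qquad M=m^d,\qquad t=\lfloor M/2^{d+5}\rfloor,
\]
and assume that $t\ge1$. Fix $\eta=\eta(d)\in(0,1)$ with $\eta\log(2e/\eta)\le2^{-d-7}$.

\begin{lem}\label{lem:inner}
There is a map $E\colon\F^t\times\F^t\to\F^{[m]^d}$, whose values we call codewords, with the following properties.
\begin{enumerate}
\item For every $a$ and uniform $r$, any $\lfloor\eta M\rfloor$ entries of $E(a,r)$ are independent and uniform.
\item Codewords of distinct pairs $(a,r)$ differ in more than $M/100$ entries.
\item Suppose that a $[2m]^d$-array is tiled by $2^d$ codewords, and let $s\in[m]^d\setminus\{0\}$. Then its subarray on $s+[m]^d$ differs from every codeword in more than $M/100$ entries.
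\end{enumerate}
\end{lem}
\begin{proof}
Let $E(a,r)=w+Ga+Hr$, where the vector $w$ and the $M\times t$ matrices $G,H$ are uniform and independent. For $0<\delta<1$, the number of vectors of weight at most $\delta M$ is at most
\[
\binom M{\lfloor\delta M\rfloor}p^{\lfloor\delta M\rfloor}\le p^{\delta M\log(2e/\delta)}.
\]
This is at most $p^{t/2}$ for $\delta=\eta$, since $t\ge M/2^{d+6}$. It is at most $p^{M/8}$ for $\delta=1/100$.

The first property holds unless $y^{\top}H=0$ for some nonzero $y$ of weight at most $\eta M$. This has probability at most $p^{t/2-t}\le2^{-1/2}$. The second property fails with probability at most $p^{2t+M/8-M}\le2^{-M/2}$.

For the third property, fix $G$, $H$, $s$ and the $2^d+1$ pairs $(a,r)$ involved. The difference between the subarray and the codeword is a fixed vector plus $w(\cdot+s)-w$, with indices taken modulo $m$. The linear map $w\mapsto w(\cdot+s)-w$ has rank at least $M/2$, since its kernel consists of the functions that are constant on the orbits of the shift. So the difference takes any given value with probability at most $p^{-M/2}$. There are at most $p^{2t(2^d+1)}\le p^{M/8}$ choices of the pairs. The failure probability is therefore at most $Mp^{M/8+M/8-M/2}\le M2^{-M/4}$.

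Since $M\ge64$, the three failure probabilities sum to less than $1$.
\end{proof}

\begin{lem}\label{lem:lift}
Let $\cF$ be a family of $[2]^d$-patterns over an alphabet $\Gamma$ with $|\Gamma|\le p^t$. There is a family $\cF^*$ of $[k]^d$-patterns over $\F$ with the following property. Let $n\ge k$, $N=\lfloor n/m\rfloor$ and $0<\eps\le1$. Let $\cP=\cP(\cF)$ on $[N]^d$ and $\cP^*=\cP(\cF^*)$ on $[n]^d$. Then
\[
q\big(\cP^*,\,2^{-d}\eps/100\big)\ge\eta M\cdot q(\cP,\eps).
\]
\end{lem}
\begin{proof}
Regard $\Gamma$ as a subset of $\F^t$. For $s\in\Z_m^d$, an \emph{$s$-cell} is a set $y+[m]^d$ with $y\equiv s\pmod m$. Allow a window if there is an \emph{offset} $s$ such that
\begin{itemize}
\item every $s$-cell contained in the window holds a codeword $E(a,r)$ with $a\in\Gamma$, and
\item for every $2\times\dots\times2$ group of adjacent such cells, the symbols $a$ form a pattern outside $\cF$.
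\end{itemize}
This depends only on the pattern in the window, so it defines $\cF^*$.

Let $B'\in\cP^*$. Two windows that differ by a unit shift overlap in a box with sides at least $3m-1$. This box contains a $2\times\dots\times2$ group of cells of the first window's offset, and the group contains a cell of the second window's offset. By the third property in Lemma~\ref{lem:inner}, the two offsets are equal. Hence all windows of $B'$ have the same offset.

Given $A\colon[N]^d\to\Gamma$, form a random array $B$ as follows. Write $E(A(z),r_z)$ in the cell $mz+[m]^d$, with independent uniform $r_z$, and write zeros outside $[Nm]^d$. If $A\in\cP$ then $B\in\cP^*$. Now suppose that $A$ is $\eps$-far from $\cP$, and let $B'\in\cP^*$ have offset $s$. If $s=0$, then $B'$ decodes to a member of $\cP$, so it differs from $B$ in at least $\eps N^dM/100$ entries. If $s\ne0$, then it differs from $B$ in at least $M/100$ entries of every $s$-cell inside $[Nm]^d$, and there are at least $(N-1)^d$ such cells. Since $N\ge3$, we have $(N-1)m\ge n/2$. So $B$ is $(2^{-d}\eps/100)$-far from $\cP^*$.

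We can therefore test $A$ by running a test for $\cP^*$ on $B$. Answer the first $\lfloor\eta M\rfloor$ distinct queries in each cell by independent uniform field elements. If the cell of $z$ receives a further query, read $A(z)$, and choose $r_z$ uniformly among the values consistent with the answers given so far. By the first property in Lemma~\ref{lem:inner}, the answers have exactly the right distribution. Each query to $A$ is charged to more than $\eta M$ queries to $B$.
\end{proof}

\subsection{Large $d$}
When $d$ is large, a binary window of width $2$ has room for many copies of a symbol of $\Gamma$.

\begin{lem}\label{lem:highdim}
There is $d_0$ such that for $d\ge d_0$, Theorem~\ref{thm:base} also holds with the alphabet $\{0,1\}$.
\end{lem}
\begin{proof}
Let $V=\{0,1\}^d$. In each subcube of $V$ of codimension $2$, choose a set of $6d$ points, called its \emph{slot}. The slots contain at most $12d^3$ points in total, so for large $d$ they can be chosen to be disjoint. Let $\Delta$ be their union.

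Choose $w\colon V\to\{0,1\}$ so that for every $s\ne0$, each facet of $V$ has more than $2|\Delta|$ points $u$ with $w(u)\ne w(u\oplus s)$. A random $w$ works for large $d$, by the Chernoff bound and a union bound, since each facet meets at least $2^{d-2}$ of the disjoint pairs $\{u,u\oplus s\}$. View the symbols of $\Gamma$ as $6d$-bit strings. The \emph{tile} of a symbol is the function on $V$ that equals $w$ outside $\Delta$, and holds a copy of the symbol in every slot.

Say that a pattern $W\colon V\to\{0,1\}$ has \emph{parity} $s$ if $W(u)=w(u\oplus s)$ whenever $u\oplus s\notin\Delta$. By the choice of $w$, a pattern has at most one parity. Moreover, if the windows at $x$ and $x+e^i$ have parities $s$ and $s'$, then comparing them on their common facet gives $s'=s\oplus e^i$.

The \emph{encoding} of an array $A$ over $\Gamma$ places the tile of $A(z)$ on the cell $2z+V$. Its window at $x$ has parity $x\bmod2$. For $i\ne j$, its window at $2z+e^i+e^j$ contains a subcube of codimension $2$ from each of the cells of $z$, $z+e^i$, $z+e^j$, $z+e^i+e^j$. So the four symbols can be read from the slots of these subcubes, at places in the window that depend only on $i,j$. Define $\cP^*$ by allowing a pattern if
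\begin{itemize}
\item it has a parity $s$;
\item if $s=0$, it is a tile; and
\item if $s=e^i+e^j$ with $i\ne j$, the four strings read in this way are symbols of $\Gamma$ that obey all conditions of (R1)--(R5) within their square.
\end{itemize}

Let $N=\lfloor n/2\rfloor\ge n_0(d)$. Take the instances $A_{\alpha,\beta}$ of Subsection~\ref{sub:base} for width $N$ and parameter $3^d\eps$. Extend them to $[N+1]^d$, encode them, and restrict the result to $[n]^d$. Call the resulting arrays $B_{\alpha,\beta}$. If $\alpha,\beta$ are disjoint then $B_{\alpha,\beta}\in\cP^*$.

Otherwise let $B'\in\cP^*$. There is $s_0$ such that the window of $B'$ at each $x$ has parity $s_0\oplus(x\bmod2)$. If $s_0\ne0$, then $B'$ differs from $B_{\alpha,\beta}$ in all $N^d$ complete cells. If $s_0=0$, then these cells decode to a member of $\cP$, so at least $3^d\eps N^d$ of them differ. Since $n\le3N$, the array $B_{\alpha,\beta}$ is $\eps$-far from $\cP^*$. Lemma~\ref{lem:cc} now gives the bound as before. Bounded $n$ is also handled as before, because $\cP^*$ is nonempty and does not contain the all-zero array.
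\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}
A lower bound persists when the alphabet is enlarged, since we can forbid the new symbols. Also, a $2$-local property is $k$-local for every $2\le k\le n$.

Let $d=1$ and $\eps\le1/800$. For $k<192$, apply Lemma~\ref{lem:line} with $s=|\Sigma|$. For $k\ge192$, let $p$ be the largest power of two not exceeding $|\Sigma|$. In the notation of Lemma~\ref{lem:lift}, we have $t\ge1$, $M=\Theta(k)$, $N=\Theta(n/k)$ and $\log p^t=\Theta(k\log|\Sigma|)$. Apply Lemma~\ref{lem:line} with length $N$, $s=p^t$ and parameter $200\eps$, and then apply Lemma~\ref{lem:lift}. The resulting bound is
\[
\Omega\big(k\min\{N,\ \eps^{-1}\log(2+\eps N),\ \eps^{-1}k\log|\Sigma|\}\big)=\Omega(\min\{n,k\Lambda/\eps\}).
\]

Let $d>1$. For $k\ge120$ we have $\lfloor k/3\rfloor\ge40$, and so $t\ge\lfloor20^d/32\rfloor\ge6d$. Thus Lemma~\ref{lem:lift} applies with $p=2$ to the family of Theorem~\ref{thm:base}. It gives a binary family, independent of $n$ and $\eps$, whose query complexity is
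\[
\Omega_d\big(k^d\min\{N^d,\eps^{-1/d}N^{d-1}\}\big)=\Omega_d(\min\{n^d,\eps^{-1/d}kn^{d-1}\}).
\]
For $k<120$ the factor $k$ is a constant. The bound then follows from Theorem~\ref{thm:base} if $|\Sigma|\ge2^{6d}$, and from Lemma~\ref{lem:highdim} if $d\ge d_0$.\qed

\end{document}
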